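\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newtheorem{mthm}{\sc Theorem}
\newtheorem{other}{\sc Theorem}
\renewcommand{\theother}{\Alph{other}}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{cor}[lem]{\sc Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Schatten classes and the resistance metric]{Schatten classes on Dirichlet spaces and the resistance metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be a reproducing kernel Hilbert space on which the unit contraction operates. We prove that the tail sums of the squared singular values of a Hilbert--Schmidt embedding $\cH\to L^2(\mu)$ are equivalent, with absolute constants, to the quantization errors of $\mu$ in the metric $\|K_x-K_y\|^2$. For $0<p<2$ this expresses the Schatten $p$-norm through the measures of balls. Kac's criterion for strings thus extends to all networks, metric graphs and resistance forms, with no doubling hypothesis. We deduce a description of the integration operators in $\cS_p$, $1<p<2$, on the classical Dirichlet space. We also obtain the same formula for the eigenvalues of finite Markov chains, reversible or not.
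\end{abstract}
\maketitle

\section{Introduction and main results}

Write $\D$ for the unit disk and $dA$ for normalized area. The classical Dirichlet space $\cD$ is formed by the analytic functions on $\D$ with
$\|f\|_{\cD}^2=|f(0)|^2+\int_\D|f'|^2\,dA<\infty$. To an analytic function $g$ we attach an operator and a measure,
\[
T_gf(z)=\int_0^z f(\zeta)g'(\zeta)\,d\zeta,\qquad d\mu_g=|g'|^2\,dA .
\]
Since $\|T_gf\|_\cD=\|f\|_{L^2(\mu_g)}$, the singular values of $T_g$ are those of the embedding of $\cD$ into $L^2(\mu_g)$. On Hardy and Bergman spaces, the membership of such embeddings in the Schatten class $\cS_p$ is decided by the masses of hyperbolic disks of one fixed radius \cite{L}. For $T_g$ and $p>1$ this leads to the Besov space $B_p$, defined by $\int_\D|g'|^p(1-|z|^2)^{p-2}dA<\infty$; see \cite{AS}. Pau and Pel\'aez showed that $\cD$ behaves differently \cite[Theorem 3 and Section 4]{PP}.

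\begin{other}\label{A}
Let $1<p<2$. If $T_g\in\cS_p(\cD)$, then $g\in B_p$. If
\[
\int_\D|g'(z)|^p\Big(\log\frac e{1-|z|}\Big)^{p/2}(1-|z|^2)^{p-2}\,dA(z)<\infty,
\]
then $T_g\in\cS_p(\cD)$. Neither implication can be reversed.
\end{other}

Our aim is to identify the quantity that governs this problem. It does not depend on analyticity, and it works for every Dirichlet space in the sense of Beurling and Deny \cite{BD} whose point evaluations are bounded.

From now on, a \emph{Dirichlet space} on a measurable space $X$ is a separable Hilbert space $\cH$ of real measurable functions, with reproducing kernels $K_x=K(\cdot,x)$, such that
\begin{equation}\label{markov}
f^\#:=\min(\max(f,0),1)\in\cH\quad\text{and}\quad \|f^\#\|\le\|f\|\qquad(f\in\cH).
\end{equation}
One example is the space of functions of finite energy that vanish at a given point, on a connected weighted graph, a metric graph, or a separable space carrying a resistance form \cite{Ki}. Others are the Sobolev spaces $H^s(\mathbb R)$, $1/2<s\le1$, with their usual integral norms.

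Adjoin to $X$ a point $o$ with $K_o=0$, so that all $f\in\cH$ vanish at $o$, and put
\[
R(x,y)=\|K_x-K_y\|^2,\qquad R(x,S)=\min_{s\in S}R(x,s)\quad(S\text{ finite}).
\]
Then $R(x,o)=K(x,x)$. By \eqref{markov}, $R$ satisfies the triangle inequality (Lemma \ref{trace}). It is called the \emph{resistance metric}, and its closed balls in $X$ are denoted by $B(x,t)$.

Given a positive measure $\mu$ on $X$, let $I_\mu:\cH\to L^2(\mu)$ be the embedding and let $s_1\ge s_2\ge\cdots$ be its singular values. The numbers $s_j^2$ are the eigenvalues of the Toeplitz operator $I_\mu^*I_\mu$. Their reciprocals are the eigenvalues of the Laplacian of $\cH$ with speed measure $\mu$. We compare them with the \emph{quantization errors}
\[
E_n(\mu)=\inf_{S\subset X,\ |S|\le n}\ \int_X R(x,S\cup\{o\})\,d\mu(x),
\]
which involve only $R$ and $\mu$. Here is the main result.

\begin{mthm}\label{main}
Let $\cH$ be a Dirichlet space and suppose that $I_\mu$ is Hilbert--Schmidt, that is, $\int_XK(x,x)\,d\mu(x)<\infty$. Then, for every $n\ge0$,
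\[
\sum_{j>n}s_j^2\le E_n(\mu)\qquad\text{and}\qquad E_{4n}(\mu)\le 8\sum_{j>n}s_j^2 .
\]
\end{mthm}

The first inequality is elementary and holds for any kernel. The second says that no operator of rank $n$ approximates $I_\mu$ essentially better, in the Hilbert--Schmidt norm, than replacing $f(x)$ by the value of $f$ at the nearest of $4n$ well chosen points or at $o$. This is false without \eqref{markov}. For the Hardy space restricted to $[0,1/2]$ and Lebesgue measure, $s_n$ decays exponentially while $E_n\asymp n^{-2}$.

Theorem \ref{main} leads to an explicit formula for Schatten norms. Call $\mu$ \emph{admissible} if $\mu\{x:R(x,o)>\varepsilon\}<\infty$ for all $\varepsilon>0$. Finite measures are admissible, and so is every $\mu$ for which $I_\mu\in\cS_2$. Put
\[
W_p(\mu)=\int_X\int_0^{R(x,o)}\big(t\,\mu(B(x,t))\big)^{\frac p2-1}\,dt\,d\mu(x).
\]

\begin{mthm}\label{schatten}
Let $\cH$ be a Dirichlet space, let $\mu$ be admissible and let $0<p<2$. Then $I_\mu\in\cS_p$ if and only if $W_p(\mu)<\infty$, and
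\[
\frac p{48}\,W_p(\mu)\le\|I_\mu\|_{\cS_p}^p\le 9p\,W_p(\mu).
\]
\end{mthm}

At $p=2$ one has $W_2(\mu)=\|I_\mu\|_{\cS_2}^2$. The range cannot be enlarged: for $p>2$, comparable resistance metrics may give incomparable Schatten norms (Section \ref{sharp}). In particular, we do not address the questions on $p>2$ raised in \cite{PP}.

For a string, where $X$ is an interval and $R(x,y)=|x-y|$, Theorem \ref{schatten} is essentially the integral criterion of I.~S.~Kac \cite{Kac}. In that case the upper growth exponents of the eigenvalues and of the quantization errors are both known to be determined by the $L^q$-spectrum of $\mu$ \cite{KN,KNZ}. Estimates on metric trees were obtained by Naimark and Solomyak \cite{NS} and by Evans, Harris and Lang \cite{EHL}. On graphs and resistance spaces, the measures of resistance balls are known to give upper bounds for the heat kernel, while the matching lower bounds use regularity of the volume growth \cite{BCK,Cr,Ki}. We know of no earlier two-sided spectral estimate of the above kind valid for all networks and all measures. A precedent of similar generality, for another quantity, is the theorem of Ding, Lee and Peres \cite{DLP} that the resistance metric determines the cover time up to constants.

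We now return to analytic functions. Let $\beta$ be the hyperbolic distance on $\D$ and let $D(z,t)=\{w:\beta(z,w)<t\}$. The gap in Theorem \ref{A} is closed by using disks of all radii.

\begin{mthm}\label{tg}
Let $1<p<2$ and let $g$ be analytic on $\D$. Then $T_g\in\cS_p(\cD)$ if and only if $g\in B_p$ and
\begin{equation}\label{tgcond}
\int_\D\int_1^{2+\beta(0,z)}\big(t\,\mu_g(D(z,t))\big)^{\frac p2-1}\,dt\,d\mu_g(z)<\infty .
\end{equation}
\end{mthm}

Finally, the formula survives the loss of self-adjointness. Consider an irreducible continuous time Markov chain on a finite set $V$, $|V|\ge2$, with generator $-L$ and stationary distribution $\mu$. Let $\gamma_1,\gamma_2,\dots$ be the nonzero eigenvalues of $L$, with algebraic multiplicities. They lie in the right half-plane and need not be real. Let $R(x,y)$ be the expected time to go from $x$ to $y$ and back. Choose a state $o$ minimizing $\int R(x,o)\,d\mu(x)$, and define $E_n(\mu)$ and $W_p(\mu)$ as above, with $X=V\setminus\{o\}$.

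\begin{mthm}\label{chain}
For every $\lambda>0$,
\begin{equation}\label{chain1}
\frac1{20}\min_{n\ge0}\big(n+\lambda E_n(\mu)\big)\le\sum_j\frac{\lambda}{\lambda+\gamma_j}\le2\min_{n\ge0}\big(n+\lambda E_n(\mu)\big).
\end{equation}
For $0<q<1$,
\begin{equation}\label{chain2}
\frac q{60}\,W_{2q}(\mu)\le\sum_j\gamma_j^{-q}\le46\,q\,W_{2q}(\mu).
\end{equation}
Hence $\sum_j|\gamma_j|^{-q}\asymp W_{2q}(\mu)$, with constants depending only on $q$.
\end{mthm}

The central step is Proposition \ref{branch}, which we derive from Foster's theorem on electrical networks. It allows us to replace the effective resistance to a set by the distance to a single point, at the price of doubling the set. We combine it with two known devices. One is volume sampling, from low rank matrix approximation \cite{DRVW,GS}; see \cite{AG,FL} for related selections of states of a Markov chain. The other is a choice of radii from the theory of facility location \cite{MP,BCIS}.

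Section \ref{prelim} collects the facts we need on operators and networks. Theorems \ref{main} and \ref{schatten} are proved in Section \ref{general}, Theorem \ref{tg} in Section \ref{classical}, and Theorem \ref{chain} in Section \ref{other}. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when $a\lesssim b\lesssim a$.

\section{Preliminary results}\label{prelim}

We use three standard facts about Schatten classes; see \cite[Chapter 1]{Zhu}. First,
\begin{equation}\label{schmidt}
\sum_{j>n}s_j(T)^2=\min\{\|T-T'\|_{\cS_2}^2:\operatorname{rank}T'\le n\}.
\end{equation}
Second, the operator $f\mapsto\langle f,v(\cdot)\rangle$ from $\cH$ to $L^2(\mu)$ has squared Hilbert--Schmidt norm $\int\|v(x)\|^2d\mu(x)$. Third, $\|\cdot\|_{\cS_q}^q$ is subadditive for $0<q\le1$. Note also that $x\mapsto K_x$ is strongly measurable because $\cH$ is separable, so $R$ is jointly measurable.

Let $V$ be a finite set with $|V|\ge2$. A \emph{network} on $V$ is an irreducible real matrix $\Lambda$ whose row and column sums all vanish and for which $c_{xy}:=-\Lambda_{xy}\ge0$ when $x\ne y$. We put $c_{xx}=0$. Symmetry is not assumed. The associated energy is
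\[
\cE(u)=\langle\Lambda u,u\rangle=\frac12\sum_{x,y}c_{xy}\,(u(x)-u(y))^2 .
\]
Write $\Lambda[B]$ for the principal submatrix indexed by $B$, with $\det\Lambda[\emptyset]=1$. If $B\ne V$, the symmetric part of $\Lambda[B]$ is positive definite, so $\det\Lambda[B]>0$. For $\emptyset\ne S\subset V$ let $G_S=\Lambda[V\setminus S]^{-1}$ and
\begin{equation}\label{rho}
\rho_S(x)=G_S(x,x)=\frac{\det\Lambda[V\setminus(S\cup\{x\})]}{\det\Lambda[V\setminus S]}\quad(x\notin S),
\end{equation}
with $\rho_S=0$ on $S$. Set $R(x,y)=\rho_{\{y\}}(x)$.

If $\mu$ is a positive probability vector, the chain with jump rates $c_{xy}/\mu(x)$ has stationary distribution $\mu$. Every irreducible chain arises in this way. The number $G_S(x,y)\mu(y)$ is the expected time spent at $y$ by the chain started at $x$ before it hits $S$. Therefore $G_S$ has nonnegative entries, and $\rho_S$ decreases as $S$ grows. Moreover, $R(x,y)$ is the expected commute time between $x$ and $y$ \cite[Chapter 2]{AF}, so $R$ is a metric. When $\Lambda$ is symmetric, $R$ is the effective resistance:
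\begin{equation}\label{var}
R(x,y)=\max\{(u(x)-u(y))^2:\cE(u)\le1\}.
\end{equation}

The next lemma is known. Part (ii) is Foster's theorem \cite{Fo} in the symmetric case, where equality holds; see \cite{Te} for general chains.

\begin{lem}\label{net}
Let $\Lambda$ be a network on $V$.
\begin{enumerate}
\item[\rm(i)] If $U\subset V$ and $|U|\ge2$, there is a network $\Lambda^U$ on $U$ which gives the same values $\rho_S(x)$ for all $\emptyset\neq S\subset U$ and $x\in U$.
\item[\rm(ii)] $\sum_{x,y}c_{xy}R(x,y)\le2(|V|-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) With $U'=V\setminus U$, take the Schur complement
$\Lambda^U=\Lambda[U]-\Lambda_{UU'}G_U\Lambda_{U'U}$. Its row and column sums vanish, and its off-diagonal entries are nonpositive because $G_U\ge0$. For $B\subset U$ we have
$\det\Lambda^U[B]=\det\Lambda[B\cup U']/\det\Lambda[U']$. Thus its proper principal minors are positive, which forces irreducibility, and the quotients \eqref{rho} are unchanged.

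(ii) Fix $x\neq y$ and let $u=G_{\{y\}}(\cdot,x)$, with $u(y)=0$. Then $\cE(u)=u(x)=R(x,y)$, so $R(x,y)=(u(x)-u(y))^2/\cE(u)$. The symmetric network $(\Lambda+\Lambda^T)/2$ has the same energy. By \eqref{var}, its resistance $R^s$ satisfies $R\le R^s$. Foster's identity for this network reads $\sum_{x,y}c_{xy}R^s(x,y)=2(|V|-1)$.
\end{proof}

On a finite set, every Dirichlet space is given by a network. This is also classical, and we include the argument.

\begin{lem}\label{trace}
Let $\cH$ be a Dirichlet space and let $F\subset X$ be a nonempty finite set on which the $K_x$ are nonzero and distinct. Then the Gram matrix $K[F]$ is invertible, and there is a symmetric network $\Lambda$ on $F\cup\{o\}$ with $\Lambda[F]=K[F]^{-1}$. Its metric is $\|K_x-K_y\|^2$, and
\begin{equation}\label{gram}
\rho_{S\cup\{o\}}(x)=\frac{\det K[S\cup\{x\}]}{\det K[S]}\qquad(S\subset F,\ x\in F\setminus S).
\end{equation}
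\end{lem}

\begin{proof}
Some $f\in\cH$ takes distinct nonzero values on $F$. The functions $t(\pm f/t)^\#$, $t>0$, belong to $\cH$, and their restrictions span $\mathbb R^F$. So $K[F]$ is invertible, and its inverse $\Lambda_0$ satisfies
\[
\langle\Lambda_0u,u\rangle=\min\{\|f\|^2:f|_F=u\}.
\]
By \eqref{markov}, this form does not increase when $u$ is replaced by $u^\#$. Take $u=\mathbf 1_x-\varepsilon\mathbf 1_y$ and $u=\mathbf 1+\varepsilon\mathbf 1_x$, and let $\varepsilon\downarrow0$. We find that the off-diagonal entries of $\Lambda_0$ are nonpositive and that its row sums are nonnegative. Add a row and a column, indexed by $o$, which make all sums zero. The resulting matrix $\Lambda$ is irreducible because $\Lambda_0$ is invertible. Now \eqref{var} identifies its metric. Finally, \eqref{gram} follows from \eqref{rho} and Jacobi's identity $\det K[S]=\det\Lambda[F\setminus S]/\det\Lambda[F]$.
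\end{proof}

\section{General Dirichlet spaces}\label{general}

\subsection{Branch points of a network}
The quantity $\rho_S(x)$ can be far smaller than $R(x,S)$. If $S$ consists of the $n$ leaves of a star with unit edges and $x$ is its center, they equal $1/n$ and $1$. On a tree the discrepancy is removed by adding to $S$ the branch points of the subtree that it spans. An arbitrary network has an equally small set that does the same job.

\begin{prop}\label{branch}
Let $\Lambda$ be a network on $V$ and let $\emptyset\ne S\subset V$. There is a set $U\supset S$ with $|U|\le2|S|-1$ such that
\[
R(x,U)\le4\rho_S(x)\qquad\text{for all }x\in V .
\]
\end{prop}

\begin{proof}
Start with $Y=\emptyset$ and examine the points of $V\setminus S$ in order of nondecreasing $\rho_S$. When $x$ is examined, add it to $Y$ if $R(x,S\cup Y)>4\rho_S(x)$. At the end put $U=S\cup Y$. The required inequality holds by construction, and it remains to bound $|Y|$. We may assume that $Y\neq\emptyset$.

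We have
\begin{equation}\label{sep}
R(y,z)>4\rho_S(y)\qquad(y\in Y,\ z\in U\setminus\{y\}).
\end{equation}
This is clear if $z\in S$ or if $z$ was added before $y$. If $z$ was added after $y$, then $R(y,z)>4\rho_S(z)\ge4\rho_S(y)$.

Let $c^U_{yz}$ be the coefficients of the network $\Lambda^U$ of Lemma \ref{net}(i). For $y\in Y$ we have $S\subset U\setminus\{y\}$, and so
\[
\sum_{z\in U}c^U_{yz}=\Lambda^U_{yy}=\frac1{\rho_{U\setminus\{y\}}(y)}\ge\frac1{\rho_S(y)} .
\]
Together with \eqref{sep}, this gives $\sum_zc^U_{yz}R(y,z)\ge4$ for each $y\in Y$. Lemma \ref{net}(ii), applied to $\Lambda^U$, now yields $4|Y|\le2(|S|+|Y|-1)$. Hence $|Y|\le|S|-1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $\tau_n(\mu)=\sum_{j>n}s_j^2$. Given a finite set $S\subset X$, let $\theta(x)$ be a point of $S\cup\{o\}$ nearest to $x$, with ties resolved by a fixed order. The operator $f\mapsto f\circ\theta$ from $\cH$ to $L^2(\mu)$ has rank at most $|S|$. Its squared Hilbert--Schmidt distance from $I_\mu$ is
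\begin{equation}\label{dist}
\int_X\|K_x-K_{\theta(x)}\|^2\,d\mu(x)=\int_XR(x,S\cup\{o\})\,d\mu(x).
\end{equation}
By \eqref{schmidt}, $\tau_n(\mu)\le E_n(\mu)$. Since $E_0=\tau_0$, it remains to prove the second inequality for $n\ge1$.

\medskip\noindent\textbf{Measures with finite support.}
Suppose that $\mu$ is carried by a set $F$ as in Lemma \ref{trace}, with $\mu(x)>0$ for all $x\in F$. If $|F|<2n$, then $E_{4n}(\mu)=0$, so assume that $|F|\ge2n$. For $S\subset F$ let
\[
w(S)=\det K[S]\prod_{x\in S}\mu(x),\qquad \sigma_k=\sum_{|S|=k}w(S).
\]
The nonzero $s_j^2$ are the eigenvalues of the matrix with entries $\sqrt{\mu(x)\mu(y)}\,K(x,y)$. So $\sigma_k$ is their $k$-th elementary symmetric function.

We follow the volume sampling argument of \cite{DRVW,GS}. By \eqref{gram},
$w(S)\mu(x)\rho_{S\cup\{o\}}(x)=w(S\cup\{x\})$ for $x\in F\setminus S$. Therefore
\[
\sum_{|S|=2n-1}w(S)\int\rho_{S\cup\{o\}}\,d\mu=2n\,\sigma_{2n}.
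\]
Every set of $2n$ indices contains at least $n$ indices larger than $n$, whence $n\sigma_{2n}\le\tau_n\sigma_{2n-1}$. Consequently some $S\subset F$ with $|S|=2n-1$ satisfies
\[
\int\rho_{S\cup\{o\}}\,d\mu\le2\tau_n .
\]
Apply Proposition \ref{branch} to $S\cup\{o\}$. We obtain a set $U\ni o$ with $|U|\le4n-1$ and $\int R(x,U)\,d\mu\le8\tau_n$. Thus $E_{4n}(\mu)\le8\tau_n(\mu)$.

\medskip\noindent\textbf{Arbitrary measures.}
Let $\varepsilon>0$. By separability and dominated convergence, there is a finite set $F$ for which $\int R(x,F\cup\{o\})\,d\mu<\varepsilon^2$. We may assume that the $K_a$, $a\in F$, are nonzero and distinct. Let $\theta$ be the nearest point map onto $F\cup\{o\}$, and put $\nu(a)=\mu(\theta^{-1}(a))$ for $a\in F$. These masses are finite, because $R(x,o)\ge R(a,o)/2$ on $\theta^{-1}(a)$.

The operator $f\mapsto f\circ\theta$ has the same singular values as $I_\nu$. So \eqref{schmidt} and \eqref{dist} give $\tau_n(\nu)^{1/2}\le\tau_n(\mu)^{1/2}+\varepsilon$. Minkowski's inequality gives $E_{4n}(\mu)^{1/2}\le E_{4n}(\nu)^{1/2}+\varepsilon$. Apply the previous case to $\nu$ and let $\varepsilon\to0$. \qed

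\subsection{Proof of Theorem \ref{schatten}}
For $\lambda>0$ let $r_\lambda(x)$ be the length of the interval
\[
\{t\in(0,R(x,o)):\lambda t\,\mu(B(x,t))\le1\},
\]
and define
\[
J(\lambda)=\lambda\int_Xr_\lambda\,d\mu,\qquad \Phi(\lambda)=\inf_{n\ge0}\big(n+\lambda E_n(\mu)\big).
\]
Tonelli's theorem gives
\begin{equation}\label{mellin}
\int_0^\infty J(\lambda)\,\frac{d\lambda}{\lambda^{1+q}}=\frac{W_{2q}(\mu)}{1-q}\qquad(0<q<1).
\end{equation}

The following lemma uses only the triangle inequality for $R$. For finite metric spaces it is a variant of an estimate in \cite{BCIS}, based on \cite{MP}.

\begin{lem}\label{metric}
If $\mu$ is admissible, then $\frac13J(\lambda)\le\Phi(\lambda)\le18J(\lambda)$.
\end{lem}

\begin{proof}
Write $r=r_\lambda$. Let $S\subset X$ be finite, and divide $X$ into cells $C_s$ according to the nearest point $s\in S\cup\{o\}$, giving ties to $o$. On $C_o$ we have $r(x)\le R(x,o)$. For $s\in S$ the cell $C_s$ lies in $\{x:R(x,o)>R(s,o)/2\}$ and is empty if $R(s,o)=0$, so it has finite measure. If $\mu(C_s)>0$, let $d_s$ be the mean of $R(\cdot,s)$ over $C_s$. The ball $B(x,R(x,s)+2d_s)$ contains at least half of the mass of $C_s$. Hence
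\[
r(x)\le R(x,s)+2d_s+\frac2{\lambda\mu(C_s)} .
\]
Integrating over the cells gives $J\le2|S|+3\lambda\int R(x,S\cup\{o\})\,d\mu$. This proves the first inequality.

For the second, assume that $J<\infty$. We first check that
\begin{equation}\label{lip}
r(y)\le r(x)+R(x,y).
\end{equation}
Otherwise there is $t>r(x)$ with $t+R(x,y)<r(y)$. Then $t<R(x,o)$, so $\lambda t\mu(B(x,t))>1$. As $B(x,t)\subset B(y,t+R(x,y))$, we get $r(y)\le t+R(x,y)$, a contradiction.

Put $B_x=B(x,2r(x))$, and call $x$ \emph{interior} if $2r(x)<R(x,o)$. At an interior point, admissibility implies $r(x)>0$, and
\begin{equation}\label{mass}
2\lambda r(x)\,\mu(B_x)>1 .
\end{equation}
Call an interior point $x$ \emph{good} if $r\ge r(x)/2$ throughout $B_x$. For good $x$, \eqref{mass} gives $\lambda\int_{B_x}r\,d\mu>1/4$. Hence a family of good points with pairwise disjoint balls $B_x$ has at most $4J$ members. Let $S$ be a maximal such family. We claim that
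\begin{equation}\label{cover}
R(x,S\cup\{o\})\le14\,r(x)\qquad(x\in X).
\end{equation}

This is obvious if $x$ is not interior. If $x$ is good, there are $s\in S$ and $y\in B_x\cap B_s$. By \eqref{lip}, $r(s)\le2r(y)\le6r(x)$, and so $R(x,s)\le2r(x)+2r(s)\le14r(x)$.

In general put $x_0=x$. As long as $x_i$ is interior but not good, choose $x_{i+1}\in B_{x_i}$ with $r(x_{i+1})<r(x_i)/2$. Then $r(x_i)\le2^{-i}r(x)$ and $R(x,x_i)\le4(1-2^{-i})r(x)$. If the process stops, \eqref{cover} at the last point implies \eqref{cover} at $x$. If it never stops, the radii of the balls $B_{x_i}$ tend to zero, while their masses tend to infinity by \eqref{mass}. Admissibility then forces $R(x_i,o)\to0$, so $R(x,o)\le4r(x)$. This proves \eqref{cover}, and therefore $\Phi\le4J+14J$.
\end{proof}

Suppose first that $\int K(x,x)\,d\mu=\infty$. Then $I_\mu\notin\cS_2$. For each finite $S$, the cells $C_s$ with $s\in S$ have finite measure, and $R(x,o)\le R(x,s)+R(s,o)$. Hence $E_n(\mu)=\infty$ for every $n$. By Lemma \ref{metric} and \eqref{mellin}, $W_p(\mu)=\infty$.

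Now suppose that $\int K(x,x)\,d\mu<\infty$, and let
\[
\Psi(\lambda)=\sum_j\min(1,\lambda s_j^2)=\min_{n\ge0}\big(n+\lambda\tau_n(\mu)\big).
\]
Theorem \ref{main} shows that
\begin{equation}\label{psi}
\Psi(\lambda)\le\Phi(\lambda)\le8\Psi(\lambda).
\end{equation}
With Lemma \ref{metric}, we obtain
\begin{equation}\label{psiJ}
\tfrac1{24}J(\lambda)\le\Psi(\lambda)\le18J(\lambda)\qquad(\lambda>0).
\end{equation}
For $q=p/2$,
\begin{equation}\label{mellin2}
\int_0^\infty\Psi(\lambda)\,\frac{d\lambda}{\lambda^{1+q}}=\frac1{q(1-q)}\sum_js_j^p .
\end{equation}
The theorem follows from \eqref{mellin}, \eqref{psiJ} and \eqref{mellin2}. \qed

\subsection{Consequences and the case $p>2$}\label{sharp}
Part (i) below characterizes power-like eigenvalue growth. With $p=1$, it tells exactly when a weighted Laplacian on a metric graph has eigenvalues of the Weyl order $n^2$. Part (ii) compares singular values using only the distances between kernels.

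\begin{cor}
Let $\cH$ be a Dirichlet space, let $I_\mu\in\cS_2$ and let $0<p<2$.
\begin{enumerate}
\item[\rm(i)] We have $s_n=O(n^{-1/p})$ if and only if $E_n(\mu)=O(n^{1-2/p})$. We have $s_n\asymp n^{-1/p}$ if and only if $E_n(\mu)\asymp n^{1-2/p}$.
\item[\rm(ii)] Let $\cH'$ be any separable reproducing kernel Hilbert space of measurable functions on $X$ such that $\|K'_x\|\le\|K_x\|$ and $\|K'_x-K'_y\|\le\|K_x-K_y\|$ for all $x,y$. Then its embedding $I'_\mu$ satisfies
\[
\sum_{j>4n}s_j(I'_\mu)^2\le8\sum_{j>n}s_j(I_\mu)^2,\qquad \|I'_\mu\|_{\cS_p}^p\le8\|I_\mu\|_{\cS_p}^p .
\]
\end{enumerate}
\end{cor}

\begin{proof}
In (i), Theorem \ref{main} allows us to replace $E_n$ by $\tau_n$. Bounds for $s_n$ give bounds for $\tau_n$ by summation. Conversely, $ns_{2n}^2\le\tau_n$. If $\tau_n\asymp n^{1-2/p}$, fix an integer $M$ with $\tau_{Mn}\le\tau_n/2$ for all $n\ge1$; then $Mns_n^2\ge\tau_n/2$.

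For (ii), the first inequality of Theorem \ref{main} does not use \eqref{markov}, so $\sum_{j>k}s_j(I'_\mu)^2\le E_k(\mu)$ for all $k$. Now apply Theorem \ref{main}, \eqref{psi} and \eqref{mellin2}.
\end{proof}

To see that nothing similar holds for $p>2$, let $\mu$ be counting measure on $X=\{1,\dots,N\}$. Consider the kernels $\delta_{xy}$ and $1+\delta_{xy}$. They come from a star centered at $o$ and from a complete graph on $X\cup\{o\}$, so both define Dirichlet spaces. In both, all distances between distinct points lie in $[1,2]$. Yet $\|I_\mu\|_{\cS_p}^p$ equals $N$ for the first and $(N+1)^{p/2}+N-1$ for the second.

\section{Integration operators on the classical Dirichlet space}\label{classical}

We prove Theorem \ref{tg}. Put $q=p/2$ and $\mu=\mu_g$. By Theorem \ref{A}, we may assume throughout that $g\in B_p$.

\subsection{A network model}
Let $Z\ni0$ be a maximal subset of $\D$ whose points are at hyperbolic distance at least $1/2$ from one another. Partition $\D$ into Borel sets $\Delta_a\subset D(a,1/2)$, $a\in Z$, and write $a(z)=a$ for $z\in\Delta_a$. Let $\nu$ be the measure on $Z$ with $\nu(a)=\mu(\Delta_a)$. Since $g\in B_p$, the subharmonicity of $|g'|^p$ gives
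\begin{equation}\label{local}
\sum_{a\in Z}\nu(a)^q<\infty .
\end{equation}
In particular, $\nu$ is finite.

Write $a\sim b$ if $0<\beta(a,b)\le2$. This defines a connected graph of bounded degree. Let $\cH$ be the Dirichlet space on $Z$ with norm
\[
\|\phi\|_\cH^2=\phi(0)^2+\frac12\sum_{a\sim b}(\phi(a)-\phi(b))^2 ,
\]
where the sum is over ordered pairs, and let $R$ be its resistance metric. In the next lemma we regard $\cD$ as a real Hilbert space. This only doubles the multiplicities of singular values.

\begin{lem}\label{model}
\begin{enumerate}
\item[\rm(i)] The maps $f\mapsto\operatorname{Re}f|_Z$ and $f\mapsto\operatorname{Im}f|_Z$ are bounded from $\cD$ to $\cH$.
\item[\rm(ii)] There are bounded linear maps $P:\cH\to\cD$ and $P':\cH\to\ell^2(Z)$ such that $\phi=\operatorname{Re}(P\phi)|_Z+P'\phi$.
\item[\rm(iii)] $R(a,b)\asymp\beta(a,b)$ and $R(a,o)\asymp1+\beta(0,a)$.
\end{enumerate}
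\end{lem}

\begin{proof}
(i) For $a\sim b$, subharmonicity gives $|f(a)-f(b)|^2\lesssim\int_{D(a,3)}|f'|^2dA$, and these disks have bounded overlap.

(ii) Take a smooth partition of unity $\{\chi_a\}$ with $\chi_a$ supported in $D(a,1)$ and $(1-|z|)|\nabla\chi_a|\lesssim1$. The function $u=\sum_a\phi(a)\chi_a$ satisfies $\int|\nabla u|^2dA\lesssim\|\phi\|_\cH^2$. By the Dirichlet principle, $u=h+u_0$, where $h$ is harmonic, $u_0\in W_0^{1,2}(\D)$, and the Dirichlet integrals of $h$ and $u_0$ add up to that of $u$. Let $d\omega=(1-|z|^2)^{-2}dA$. Hardy's inequality gives $\int u_0^2\,d\omega\lesssim\|\phi\|_\cH^2$. The $\omega$-mean of $h$ over $D(a,1/4)$ is $h(a)$, so
\[
|\phi(a)-h(a)|^2\lesssim\max_{b\sim a}|\phi(a)-\phi(b)|^2+\int_{D(a,1/4)}u_0^2\,d\omega .
\]
Thus $P'\phi=\phi-h|_Z$ defines a bounded map into $\ell^2(Z)$. In particular $|h(0)|\lesssim\|\phi\|_\cH$. Let $P\phi$ be the analytic function with real part $h$ which is real at $0$.

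(iii) Distinct points $a,b\in Z$ are joined by a path with $O(\beta(a,b))$ edges, which gives the upper bound. The space $\cD$ has kernels $K^\cD_a(z)=1+\log\frac1{1-\bar az}$. By (i),
\[
R(a,b)\gtrsim\|K^\cD_a-K^\cD_b\|_\cD^2=\log\frac{|1-\bar ab|^2}{(1-|a|^2)(1-|b|^2)}\asymp\beta(a,b).
\]
Finally, $R(a,o)=1+R(a,0)$.
\end{proof}

\subsection{Proof of Theorem \ref{tg}}
Let $\varphi_a(z)=(a-z)/(1-\bar az)$. For $f\in\cD$ we have $f-f(a)=\sum_{k\ge1}c_k\varphi_a^k$, where $\sum_k k|c_k|^2\le\|f\|_\cD^2$. On $\Delta_a$ we have $|\varphi_a|\le\kappa$ for an absolute constant $\kappa<1$. Hence the operator $N_af=(f-f(a))\mathbf 1_{\Delta_a}$ from $\cD$ to $L^2(\mu)$ satisfies
\[
\|N_a\|_{\cS_p}\le\|N_a\|_{\cS_1}\le\frac{\kappa}{1-\kappa}\,\nu(a)^{1/2}.
\]
The ranges of the $N_a$ are orthogonal. So $N=\sum_aN_a$ satisfies $N^*N=\sum_aN_a^*N_a$, and \eqref{local} shows that $N\in\cS_p$. It follows that $T_g\in\cS_p(\cD)$ if and only if the restriction map $\cD\to L^2(\nu)$ belongs to $\cS_p$.

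By \eqref{local}, the embedding $\ell^2(Z)\to L^2(\nu)$ belongs to $\cS_p$. Parts (i) and (ii) of Lemma \ref{model} now show that $\cD\to L^2(\nu)$ belongs to $\cS_p$ if and only if $I_\nu:\cH\to L^2(\nu)$ does. By Theorem \ref{schatten}, this is equivalent to the finiteness of
\[
W_p(\nu)=\int_\D\int_0^{R(a(z),o)}\big(t\,\mu(\widetilde B(z,t))\big)^{q-1}\,dt\,d\mu(z),
\]
where $\widetilde B(z,t)=\{w:R(a(z),a(w))\le t\}$.

It remains to compare this integral with \eqref{tgcond}. By Lemma \ref{model}(iii), there is $C>1$ such that
\[
\widetilde B(z,t/C)\subset D(z,t)\subset\widetilde B(z,Ct)\qquad(t\ge1),
\]
and $R(a(z),o)\asymp2+\beta(0,z)$. Since $\Delta_{a(z)}\subset\widetilde B(z,t)$ for all $t$, the range $t\le C$ contributes at most a constant multiple of \eqref{local} to $W_p(\nu)$. Both integrands decrease in $t$, so enlarging either upper limit by a fixed factor multiplies the corresponding integral by at most a constant. Linear changes of the variable $t$ now show that $W_p(\nu)$ and \eqref{tgcond} are finite together. \qed

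\section{Other operators: generators of Markov chains}\label{other}

We prove Theorem \ref{chain}. Let $M$ be the diagonal matrix with entries $\mu(x)$. Then $\Lambda=ML$ is a network on $V$, and its metric is the commute time $R$. Fix $\lambda>0$ and put
\[
\Gamma(\lambda)=\sum_j\frac\lambda{\lambda+\gamma_j},\qquad
\Phi^*=\min_{\emptyset\ne S\subset V}\Big(|S|-1+\lambda\int R(x,S)\,d\mu\Big).
\]
The best one-point set is $\{o\}$, and $|S|\le2(|S|-1)$ when $|S|\ge2$. Therefore $\Phi^*\le\Phi(\lambda)\le2\Phi^*$. To obtain \eqref{chain1}, it suffices to prove that
\begin{equation}\label{goal}
\tfrac1{10}\Phi^*\le\Gamma(\lambda)\le2\Phi^* .
\end{equation}

\medskip\noindent\textbf{The lower bound.}
Since $\det\Lambda=0$, expansion in principal minors gives
\[
\det(\Lambda+\lambda M)=\sum_{S\ne\emptyset}w(S),\qquad w(S)=\lambda^{|S|}\det\Lambda[V\setminus S]\prod_{x\in S}\mu(x)>0 .
\]
Choose a nonempty set $S$ at random, with probability proportional to $w(S)$. This is the law of the roots of the random forest studied in \cite{AG}. The determinant equals $\lambda\det M\prod_j(\lambda+\gamma_j)$, so logarithmic differentiation gives
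\[
\mathbb E(|S|-1)=\Gamma(\lambda).
\]
By \eqref{rho}, $\lambda\mu(x)\rho_S(x)w(S)=w(S\cup\{x\})$ for $x\notin S$. Hence
\[
\mathbb E\Big(\lambda\int\rho_S\,d\mu\Big)=\mathbb E\big(|S|\,\mathbf 1_{\{|S|\ge2\}}\big)\le2\Gamma(\lambda).
\]
Proposition \ref{branch} shows that $\Phi^*\le2(|S|-1)+4\lambda\int\rho_S\,d\mu$ for every $S$. Taking expectations, we get $\Phi^*\le10\,\Gamma(\lambda)$.

\medskip\noindent\textbf{The upper bound.}
The matrix $H=(\Lambda+\lambda M)^{-1}$ has nonnegative entries, and
\[
1+\Gamma(\lambda)=\lambda\sum_x\mu(x)H(x,x),\qquad \lambda\sum_y\mu(y)H(y,x)=1 .
\]
The second identity holds because the column sums of $\Lambda$ vanish. The function $v=H(\cdot,x)$ satisfies $\Lambda v=\mathbf 1_x-\lambda Mv\le\mathbf 1_x$. For $y\ne x$ we have $v-v(y)=G_{\{y\}}(\Lambda v)$ on $V\setminus\{y\}$. Since $G_{\{y\}}\ge0$, evaluation at $x$ gives
\begin{equation}\label{green}
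H(x,x)\le H(y,x)+R(x,y).
\end{equation}
Given $S$, divide $V$ into cells $C_s$ according to the nearest point $s\in S$. For $x\in C_s$, average \eqref{green} over $y\in C_s$ with respect to $\mu$:
\[
H(x,x)\le\frac1{\lambda\mu(C_s)}+R(x,s)+\frac1{\mu(C_s)}\int_{C_s}R(y,s)\,d\mu(y).
\]
Multiply by $\lambda\mu(x)$ and sum over $x$. We obtain
\[
1+\Gamma(\lambda)\le|S|+2\lambda\int R(x,S)\,d\mu,
\]
which completes the proof of \eqref{goal}.

\medskip\noindent\textbf{Powers of the eigenvalues.}
By \eqref{chain1} and Lemma \ref{metric}, $J/60\le\Gamma\le36J$. For $0<q<1$, with principal values of the powers,
\[
\sum_j\gamma_j^{-q}=\frac{\sin\pi q}\pi\int_0^\infty\Gamma(\lambda)\,\frac{d\lambda}{\lambda^{1+q}} .
\]
Now \eqref{chain2} follows from \eqref{mellin} and the inequalities $\pi q(1-q)\le\sin\pi q\le4q(1-q)$. The last assertion of the theorem holds because
\[
\cos(\pi q/2)\,|\gamma|^{-q}\le\operatorname{Re}\gamma^{-q}\le|\gamma|^{-q}\qquad(\operatorname{Re}\gamma>0). \qed
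\]

Theorem \ref{chain} cannot be obtained by passing to the reversible part of the chain. Suppose that the chain moves around a cycle of length $N$ in one direction, at unit rate. All commute times equal $N$, so $qW_{2q}(\mu)=N-1$ and $\sum_j|\gamma_j|^{-q}\asymp N$. For the symmetrized generator and $1/2<q<1$, the same sum is of order $N^{2q}$.

\begin{thebibliography}{99}

\bibitem{AF} D. Aldous and J. A. Fill, \emph{Reversible Markov chains and random walks on graphs}, unfinished monograph, 2002.

\bibitem{AS} A. Aleman and A. G. Siskakis, \emph{Integration operators on Bergman spaces}, Indiana Univ. Math. J. 46 (1997), 337--356.

\bibitem{AG} L. Avena and A. Gaudilli\`ere, \emph{Random spanning forests, Markov matrix spectra and well distributed points}, arXiv:1310.1723.

\bibitem{BCIS} M. B\u{a}doiu, A. Czumaj, P. Indyk and C. Sohler, \emph{Facility location in sublinear time}, Proceedings of ICALP 2005, 866--877.

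\bibitem{BCK} M. T. Barlow, T. Coulhon and T. Kumagai, \emph{Characterization of sub-Gaussian heat kernel estimates on strongly recurrent graphs}, Comm. Pure Appl. Math. 58 (2005), 1642--1677.

\bibitem{BD} A. Beurling and J. Deny, \emph{Dirichlet spaces}, Proc. Nat. Acad. Sci. U.S.A. 45 (1959), 208--215.

\bibitem{Cr} D. A. Croydon, \emph{Heat kernel fluctuations for a resistance form with non-uniform volume growth}, Proc. London Math. Soc. 94 (2007), 672--694.

\bibitem{DRVW} A. Deshpande, L. Rademacher, S. Vempala and G. Wang, \emph{Matrix approximation and projective clustering via volume sampling}, Theory Comput. 2 (2006), 225--247.

\bibitem{DLP} J. Ding, J. R. Lee and Y. Peres, \emph{Cover times, blanket times, and majorizing measures}, Ann. of Math. 175 (2012), 1409--1471.

\bibitem{EHL} W. D. Evans, D. J. Harris and J. Lang, \emph{The approximation numbers of Hardy-type operators on trees}, Proc. London Math. Soc. 83 (2001), 390--418.

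\bibitem{FL} M. Fornace and M. Lindsey, \emph{An approximation theory for Markov chain compression}, arXiv:2506.22918.

\bibitem{Fo} R. M. Foster, \emph{The average impedance of an electrical network}, Reissner Anniversary Volume, J. W. Edwards, 1949, 333--340.

\bibitem{GS} V. Guruswami and A. K. Sinop, \emph{Optimal column-based low-rank matrix reconstruction}, Proceedings of SODA 2012, 1207--1214.

\bibitem{Kac} I. S. Kac (Kats), \emph{Integral estimates for the distribution of the spectrum of a string}, Sibirsk. Mat. Zh. 27 (1986), no. 2, 62--74.

\bibitem{KN} M. Kesseb\"ohmer and A. Niemann, \emph{Spectral dimensions of Kre\u{\i}n--Feller operators and $L^q$-spectra}, Adv. Math. 399 (2022); arXiv:2106.08862.

\bibitem{KNZ} M. Kesseb\"ohmer, A. Niemann and S. Zhu, \emph{Quantization dimensions of compactly supported probability measures via R\'enyi dimensions}, arXiv:2205.15776.

\bibitem{Ki} J. Kigami, \emph{Resistance forms, quasisymmetric maps and heat kernel estimates}, Mem. Amer. Math. Soc. 216 (2012), no. 1015.

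\bibitem{L} D. H. Luecking, \emph{Trace ideal criteria for Toeplitz operators}, J. Funct. Anal. 73 (1987), 345--368.

\bibitem{MP} R. R. Mettu and C. G. Plaxton, \emph{The online median problem}, SIAM J. Comput. 32 (2003), 816--832.

\bibitem{NS} K. Naimark and M. Solomyak, \emph{Eigenvalue estimates for the weighted Laplacian on metric trees}, Proc. London Math. Soc. 80 (2000), 690--724.

\bibitem{PP} J. Pau and J. \'A. Pel\'aez, \emph{Schatten classes of integration operators on Dirichlet spaces}, J. Anal. Math. 120 (2013), 255--289.

\bibitem{Te} P. Tetali, \emph{An extension of Foster's network theorem}, Combin. Probab. Comput. 3 (1994), 421--427.

\bibitem{Zhu} K. Zhu, \emph{Operator theory in function spaces}, 2nd ed., Amer. Math. Soc., 2007.

\end{thebibliography}
\end{document}
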